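\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tO}{\widetilde O}
\newcommand{\Msg}{\mathsf{M}}
\newcommand{\sk}{\mathrm{sk}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{High Probability Quantum Sketches for Frequency Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much memory does it take to estimate the frequency moment $F_p$, $p>2$, to within $1\pm\epsilon$ with failure probability $\delta$, in one pass over a turnstile stream? For classical algorithms the answer is $\min\{n,\,n^{1-2/p}\epsilon^{-2}\log(1/\delta)\}$ up to factors polylogarithmic in $n$, so independent repetition is close to optimal. We show that this fails for quantum memory. Up to the same factors,
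\[
\min\{n,\ n^{1-2/p}\epsilon^{-2}\log^{2/p}(1/\delta)\}
\]
qubits are \emph{necessary and sufficient}. This gives a polynomial quantum space advantage in one pass over worst-case streams. For example, $F_4$ with failure probability $2^{-\sqrt n}$ needs $\Omega(n)$ bits but only $\tO(n^{3/4})$ qubits. The algorithm runs in polynomial time. It rests on a sketch that returns every coordinate of the input with independent, \emph{bounded} noise. The same sketch finds the $\ell_2$ heavy hitters with a cost for confidence that is additive instead of multiplicative. It also determines, for every symmetric norm and every $\delta$, the number of qubits needed for a constant approximation, up to polylogarithmic factors.
\end{abstract}

\section{Introduction}\label{sec:intro}

A turnstile stream is a sequence of updates $(j,v)$, each of which adds an integer $v$ to coordinate $j$ of a vector $x\in\mathbb Z^n$ that starts at zero. We assume that the number and the size of the updates are polynomial in $n$, so $\|x\|_\infty\le M=\poly(n)$. The $p$-th frequency moment is $F_p=\sum_j|x_j|^p$. An $(\epsilon,\delta)$-approximation algorithm reads the stream once and returns a number that is within $\epsilon F_p$ of $F_p$ with probability at least $1-\delta$. The memory needed for this task has been a central question since Alon, Matias and Szegedy \cite{AMS}. For fixed $p>2$ and constant $\epsilon,\delta$, it is $n^{1-2/p}$ up to lower-order factors \cite{BJKS,IW}. Throughout, $\delta\le1/3$ and
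\[
L=\lceil\ln(1/\delta)\rceil .
\]
Constants may depend on $p$. The notation $\tO$ hides powers of $\log n$, and never powers of $L$.

Ganguly and Woodruff \cite{GW} asked what confidence costs, and whether one can do better than the median of $O(L)$ independent runs. They gave a linear sketch of dimension $O(n^{1-2/p}(\epsilon^{-2}L+\epsilon^{-4/p}L^{2/p}\log n))$. They also proved that linear sketches need dimension $\Omega(\min\{n,n^{1-2/p}\epsilon^{-2}L\})$. So the median can be beaten, but by at most a logarithmic factor. Jiang, Liu and Yu \cite{JLY} carried the lower bound over to all classical turnstile algorithms, for $\delta>2^{-n^{c}}$ and streams of length $\poly(n/\delta)$. A factor $L$ also appears in lower bounds for streams without deletions \cite{KPW,SWZ}.

We study the same question when the memory is quantum and the stream is still classical. Known quantum algorithms for frequency moments gain from making many passes. Montanaro \cite{Mon} obtained such gains for $F_0$, $F_2$ and $F_\infty$. Hamoudi and Magniez \cite{HM} estimate higher moments in $P$ passes with $\tO(n^{1-2/p}/P^2)$ qubits, which is the classical bound when $P=1$. One-pass advantages are known for other problems, including triangle counting \cite{Kal}, maximum directed cut \cite{KPV}, and problems on randomly generated streams \cite{Zhao,BDJ}. We know of no published one-pass quantum algorithm that beats the classical bound for a frequency moment of a worst-case stream. Table~\ref{tab} compares the bounds.

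\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
Problem & Classical & Quantum (this paper)\\
\hline
$F_p$, $p>2$ & $n^{1-2/p}\epsilon^{-2}L$ & $n^{1-2/p}\epsilon^{-2}L^{2/p}$, tight\\
All coordinates to within $\gamma\|x\|_2$ & $\gamma^{-2}L$ & at most $\gamma^{-2}+L$\\
Symmetric norm, constant $\epsilon$ & at most $\Lambda(1)\,L$ & $\Lambda(L)$, tight\\
\hline
\end{tabular}
\caption{One-pass space, up to powers of $\log n$ and a minimum with $n$. The classical entries are from \cite{GW,BBCKY} and Theorem~\ref{thm:classical}. The function $\Lambda$ is defined in \eqref{eq:Lambda}.}\label{tab}
\end{table}

\subsection{Our Contributions}

A quantum streaming algorithm keeps $S$ qubits, applies an operation to them for each update, and measures at the end. In our upper bounds, $S$ counts all working memory, including classical bits and random seeds. The operations are circuits of polynomial size that can be constructed in polynomial time, and the hardware is assumed to be noiseless. Our lower bounds allow arbitrary time-dependent channels and free public randomness.

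\begin{theorem}\label{thm:main}
Fix $p>2$, let $0<\epsilon\le1/100$, and put $K^*=\min\{n,\,n^{1-2/p}\epsilon^{-2}L^{2/p}\}$. There is a one-pass quantum algorithm that $(\epsilon,\delta)$-approximates $F_p$ on turnstile streams with $\tO(K^*)$ qubits. Every such algorithm needs $\Omega(K^*)$ qubits.
\end{theorem}

For constant $\epsilon$, classical algorithms need linear space once $L$ reaches $n^{2/p}$. Quantum algorithms remain sublinear until $L$ is nearly $n$. The advantage is a factor $L^{1-2/p}$, up to logarithms, and so it is polynomial in $n$ when $\delta\le 2^{-n^{\Omega(1)}}$ is in this range. For heavy hitters the advantage can be quadratic.

\begin{theorem}\label{thm:hh}
For $0<\gamma<1$, there is a one-pass quantum algorithm with $\tO(\gamma^{-2}+L)$ qubits that writes out a vector $\hat x$ satisfying $\|\hat x-x\|_\infty\le\gamma\|x\|_2$ with probability at least $1-\delta$.
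\end{theorem}

We also treat every symmetric norm, that is, every norm invariant under permutations and sign changes of the coordinates. Let $\mathbf 1_s$ be the vector with $s$ leading ones followed by zeros. Put $\phi(s)=\|\mathbf 1_s\|$, normalize so that $\phi(1)=1$, and define
\begin{equation}\label{eq:Lambda}
\Lambda(L)=\max_{1\le s\le k\le n}\ \min\Bigl\{1,\frac Ls\Bigr\}\cdot\frac{k\,\phi(s)^2}{\phi(k)^2}.
\end{equation}

\begin{theorem}\label{thm:sym}
Every symmetric norm can be $(\epsilon,\delta)$-approximated in one pass with $\Lambda(L)\cdot\poly(\epsilon^{-1}\log n)$ qubits, given an oracle that evaluates the norm. Even for $\epsilon=1/2$, $\Omega(\Lambda(L))$ qubits are necessary.
\end{theorem}

Up to logarithmic factors, $\Lambda(1)$ is the classical constant-error complexity found by B\l asiok, Braverman, Chestnut, Krauthgamer and Yang \cite{BBCKY}. Thus $\Lambda(L)/\Lambda(1)$ is the quantum cost of confidence. While the space is sublinear, this ratio is of order $L^{2/p}$ for $\ell_p$ with $p>2$. It is of order $L$ for $\ell_p$ with $p\le2$ and for the top-$k$ norms, so repetition remains optimal for those norms.

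The separations need classical lower bounds that hold for short streams and very small $\delta$. Bounds of this form are essentially known \cite{GW,JLY,KPW,SWZ}. We claim no novelty for them, but give a short proof that covers the range we use.

\begin{theorem}\label{thm:classical}
Let $p>2$ and $\epsilon,\gamma\le1/100$. A classical one-pass algorithm needs $\Omega(\min\{n,n^{1-2/p}\epsilon^{-2}L\})$ bits to $(\epsilon,\delta)$-approximate $F_p$. If $L\le\epsilon n^{1/p}$, this holds even for streams without deletions. It needs $\Omega(\min\{n,\gamma^{-2}L\})$ bits for the task of Theorem~\ref{thm:hh}.
\end{theorem}

In particular, the quantum advantage is already present in the insertion-only model of \cite{AMS}. With $\gamma^{-2}=L=\sqrt n$, heavy hitters need $\Omega(n)$ bits but only $\tO(\sqrt n)$ qubits. Our quantum lower bounds use deletions, and we do not determine the logarithmic factors.

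\subsubsection{Overview of Upper Bound}

A linear sketch with $K$ rows sees a coordinate through noise of standard deviation about $t=\|x\|_2/\sqrt K$. In the worst case this noise is Gaussian, and a confidence of $1-\delta$ requires a margin of $\sqrt L$ standard deviations. This is where the classical factor $L$ comes from. Our sketch replaces the Gaussian by noise that never exceeds $t$.

\textbf{A noisy copy of the input.} Suppose first that memory is free. Give each coordinate a pointer whose wave function $\psi$ is a tent supported in $(-t,t)$, and let updates move the pointers. Measuring their positions gives $x+\xi$ with $\|\xi\|_\infty<t$. A shift by $x_j$ takes only $O(x_j^2/t^2)$ of the probability mass of a pointer out of its initial state. So the final state is within $2^{-\Omega(K)}$ of a superposition in which only $O(K)$ pointers differ from their initial states. Such a superposition fits in $\tO(K)$ qubits.

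\textbf{Compressing the pointers.} Intermediate vectors of the stream may be much larger than $x$, so we cannot simply keep a list of those pointers. Instead we use momentum coordinates, in which updates are phases, and we let the momenta be only $O(K)$-wise independent. The sketch is
\begin{equation}\label{eq:sketch}
|\sk(x)\rangle\ \propto\ \sum_h\exp\Bigl(\ii\sum_jx_j\theta_{h(j)}\Bigr)|h\rangle ,
\end{equation}
where $h$ ranges over polynomials of degree $O(K)$ over a finite field and the $\theta_a$ are fixed angles. It resembles a single counter of \cite{AMS}, stored as a phase, with the seed in superposition. Syndrome decoding recovers the pointers one at a time. One difficulty is that a field element has only $O(\log n)$ bits, while the momentum distribution must be reproduced to within $2^{-K}$. Equally spaced quantiles achieve this because the quantile function is analytic.

\textbf{From the copy to $F_p$.} The errors on the $L$ largest coordinates are bounded with certainty. This forces $t\approx\epsilon(F_p/L)^{1/p}$ and explains the factor $L^{2/p}$. The remaining coordinates are numerous enough for concentration. We handle them with subsampling \cite{IW} and Ganguly's Taylor polynomial estimator \cite{Gan}.

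Several of the tools have precedents. Phases that are linear in the input appear in quantum automata and fingerprinting \cite{AF,BCWW}. The sparse description is the one used in compressed oracles \cite{Zha}. Syndrome decoding in superposition is used in \cite{DQI}. Our truncation lemma follows the method of \cite{GY,GKM}. Quantum error reduction that beats repetition is known in the query model \cite{BCWZ}.

\subsubsection{Overview of Lower Bounds}

The proof for one spike of height $t$ among $k$ coordinates is a one-way quantum version of the standard $\ell_\infty$ argument \cite{BJKS,JRS}. It gives $\Omega(k/t^2)$. Like the second lower bound of \cite{GW}, we use $L$ spikes, so that each of them can be lower. Small error allows exponentially many queries to one message, an idea familiar from \cite{JW}. A quantum message survives those queries only if their answers are nearly deterministic. We arrange this by drawing the pattern of spikes from a randomly shifted error-correcting code. The message then reveals $\Omega(L)$ bits about a uniform pattern, and hence a constant amount about a typical spike.

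\section{Our Lower Bounds}\label{sec:lb}

Information is measured in nats. We use the following standard facts; see \cite{Wilde}, and \cite{BH} for the upper bound in (b).

\begin{fact}\label{fact:info}
\begin{enumerate}
\item[(a)] If $X_1,\dots,X_k$ are independent classical variables and $\Msg$ has $S$ qubits, then $\sum_iI(X_i;\Msg)\le S$.
\item[(b)] If a uniform bit $X$ is encoded in $\Msg$ by states $\rho_0,\rho_1$, then $\frac18\|\rho_0-\rho_1\|_1^2\le I(X;\Msg)\le\frac12\|\rho_0-\rho_1\|_1$.
\item[(c)] Suppose that the $j$-th of several two-outcome measurements gives its intended outcome on $\rho$ with probability $1-\delta_j$. Then they can be applied in sequence to one copy of $\rho$ so that all give their intended outcomes with probability at least $1-2\sum_j\sqrt{\delta_j}$.
\end{enumerate}
\end{fact}

\textbf{The communication problem.} Let $1\le s\le k$, let $t\ge2$ be even, and put $W=16st^2$. Fix $s$ disjoint blocks of $\lfloor k/s\rfloor$ coordinates in $[k]$. Alice sees only the vector
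\[
w+b+t\sum_{r=1}^s\beta_re_{i_r},\qquad w\in[W]^k,\quad b\in\{\pm1\}^k,\quad\beta\in\{0,1\}^s,
\]
where $i_r$ lies in block $r$. Bob knows $w$, the positions $i_r$, and a string $\beta'\in\{0,1\}^s$. After one message from Alice, he must accept if $\beta'=\beta$ and reject if the two strings differ in at least $s/4$ places.

\begin{lemma}\label{lem:spikes}
If $s\le L$, a protocol with error $\delta$ sends $\Omega(k/t^2)$ qubits.
\end{lemma}

\begin{proof}
A constant number of repetitions reduces the error to $e^{-100s}$. Let the resulting message $\Msg$ have $S$ qubits. Choose $w,b,\beta,i_1,\dots,i_s$ independently and uniformly. Let $Z$ consist of $w$, the positions and the public coins. We bound $I(\beta;\Msg\mid Z)$ from both sides.

\emph{The information is large.} By the Gilbert--Varshamov bound, there is a code $\mathcal C\subseteq\{0,1\}^s$ of size $\lceil e^{s/8}\rceil\ge2$ and minimum distance at least $s/4$. Generate $\beta$ as $c\oplus\zeta$, with $c$ uniform in $\mathcal C$ and $\zeta$ uniform in $\{0,1\}^s$. Given $Z$ and $\zeta$, Bob runs his test for every $\beta'\in\mathcal C\oplus\zeta$. Each of these strings satisfies the promise. By Fact~\ref{fact:info}(c) and concavity of the square root, he finds $\beta$ except with probability $2|\mathcal C|e^{-50s}$. Given $\beta$ and $Z$, the message does not depend on $\zeta$. Fano's inequality therefore gives
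\begin{equation}\label{eq:large}
I(\beta;\Msg\mid Z)\ge I(\beta;\Msg\mid Z,\zeta)\ge\tfrac12\ln|\mathcal C|\ge s/16 .
\end{equation}

\emph{The information is small.} Fix the coins. Let $\rho_v$ be the message on input $v+b$, averaged over $b$. Let $\rho_{v,i}^\pm$ be the same state conditioned on $b_i=\pm1$, and put $\eta_i(v)=\|\rho^+_{v,i}-\rho^-_{v,i}\|_1$. By Fact~\ref{fact:info}(a) and (b), $\sum_i\eta_i(v)^2\le8S$ for every $v$. Hence the averages $\bar\eta_i=\E_w\eta_i(w)$ satisfy $\sum_i\bar\eta_i\le\sqrt{8Sk}$. Since $\rho^-_{v+2e_i,i}=\rho^+_{v,i}$, we have
\begin{equation}\label{eq:step}
\|\rho_{v+2e_i}-\rho_v\|_1\le\tfrac12\bigl(\eta_i(v)+\eta_i(v+2e_i)\bigr).
\end{equation}

Put $v_r=w+t\sum_{r'\ne r}\beta_{r'}e_{i_{r'}}$. The bits of $\beta$ are independent, so the chain rule and Fact~\ref{fact:info}(b) give
\[
I(\beta;\Msg\mid Z)\le\sum_rI(\beta_r;\Msg\mid Z,\beta_{-r})\le\frac12\sum_r\E\|\rho_{v_r+te_{i_r}}-\rho_{v_r}\|_1 .
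\]
Apply \eqref{eq:step} $t/2$ times to each term. Given $\beta$ and the positions, each argument of $\eta_{i_r}$ is $w$ plus a fixed vector of $\ell_1$ norm at most $st$. Its law is thus within $st/W$ of the law of $w$ in variation distance. Since $\eta_i\le2$, the $r$-th expectation is at most $\frac t2(\E\bar\eta_{i_r}+2st/W)$. Also $\sum_r\E\bar\eta_{i_r}\le\frac{2s}k\sum_i\bar\eta_i$. These bounds hold for every value of the coins, so
\[
I(\beta;\Msg\mid Z)\le\frac{st}2\sqrt{\frac{8S}k}+\frac s{32}.
\]
Together with \eqref{eq:large}, this gives $S=\Omega(k/t^2)$.
\end{proof}

In both reductions, Alice feeds her vector to the streaming algorithm and sends its memory. Bob first feeds $-w$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Take $k=n$, $s=\min\{L,n\}$ and $H=\lceil\max\{(n/s)^{1/p},32p\}\rceil$. Let $t$ be the least even integer above $\max\{16p,64\epsilon H\}$. Then $t\le H$. Bob adds $H(2\beta'_r-1)-t\beta'_r$ to each coordinate $i_r$. Its absolute value becomes $H\pm1$ if $\beta_r=\beta_r'$, and $H-t\pm1$ otherwise. All other coordinates are $\pm1$.

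If $\beta'=\beta$, then $F_p\ge n-s+s(H-1)^p$. If the strings differ in at least $s/4$ places, then
\[
F_p\le n-s+s(H+1)^p-\tfrac14st(H+1)^{p-1}.
\]
The two bounds differ by at least $s(H+1)^{p-1}(t/4-2p)\ge\frac18st(H+1)^{p-1}$. In both cases $F_p\le2s(H+1)^p$, so $\epsilon F_p<\frac1{16}st(H+1)^{p-1}$. The estimate therefore separates the cases. Since $t=O(1+\epsilon(n/s)^{1/p})$, Lemma~\ref{lem:spikes} gives $\Omega(n/t^2)=\Omega(K^*)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:sym}]
Fix $s\le k$. Put $s'=\min\{s,L\}$, $g=\lfloor s/s'\rfloor$ and $k'=\lfloor k/g\rfloor\ge s'$. Let $t$ be the least even integer with $(t-1)\phi(s)>24\phi(k)$. Use the problem with parameters $k',s',t$, and repeat each coordinate $g$ times. Bob subtracts $t\beta'_r$ from each copy of coordinate $i_r$.

If $\beta'=\beta$, the norm is at most $\phi(k)$. In the rejecting case, at least $gs'/4\ge s/8$ entries have absolute value at least $t-1$. By the triangle inequality, $\phi(s)\le8\phi(\lceil s/8\rceil)$, so the norm exceeds $3\phi(k)$. A $(1\pm\frac12)$-approximation separates the cases. We have $k'\ge ks'/(2s)$ and $t=O(\phi(k)/\phi(s))$. Lemma~\ref{lem:spikes} thus gives a constant multiple of the term $(s,k)$ of \eqref{eq:Lambda}.
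\end{proof}

\section{Algorithm}\label{sec:algo}

\subsection{The Sketch}

Call $\sum_j\min\{1,x_j^2/t^2\}$ the \emph{load} of $x$ at scale $t$. All our algorithms are built from the following primitive.

\begin{theorem}\label{thm:copy}
Let $t>0$ and $K\ge1$ be at most $\poly(n)$. There is a one-pass algorithm with $\tO(K)$ qubits that, after the stream, writes out integers $y_1,\dots,y_n$ one at a time. If the load of $x$ at scale $t$ is at most $K$, then $y$ is within $e^{-K}$ in variation distance of $x+\xi$. Here the $\xi_j$ are independent, have mean zero, and always satisfy $|\xi_j|<t$. Their common law depends only on $t$.
\end{theorem}

The noise will be an integer. Replacing $t$ by $\lceil t\rceil$ does not increase the load, and an integer of absolute value below $\lceil t\rceil$ has absolute value below $t$. So we assume that $t$ is a positive integer. Put $B=\lceil n+M+t+K\rceil+10$. For $u\in\mathbb Z$, define
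\[
\psi(u)=c\,\bigl(\max\{t-|u|,0\}+\mathbf 1[u=0]\bigr),\qquad\text{with $c>0$ such that }\sum_u\psi(u)^2=1.
\]
The law of $\xi_j$ will be $\psi^2$. The next two lemmas are proved in Appendix~\ref{app:algo}. The first realizes one pointer with equally weighted momenta.

\begin{lemma}\label{lem:one}
There are a power of two $Q$ with $n<Q\le B^{O(1)}$, angles $(\theta_a)_{a\in\F_Q}$, and orthonormal vectors $(v_u)_{|u|\le2B}$ in $\C^Q$ with the following properties. For every integer $|z|\le B$, the vector $g_z=Q^{-1/2}(e^{\ii z\theta_a})_{a}$ satisfies
\[
\Bigl\|g_z-\sum_u\psi(u-z)v_u\Bigr\|\le2^{-B^2},\qquad|1-\langle g_0,g_z\rangle|\le6\min\{1,z^2/t^2\}+2^{1-B^2}.
\]
The angles and vectors can be computed to polynomially many bits in polynomial time.
\end{lemma}

The second shows that limited independence preserves the sparsity of the state.

\begin{lemma}\label{lem:trunc}
There is an absolute constant $C$ for which the following holds for all integers $d\ge C$. Let $z_1,\dots,z_n$ be $2d$-wise independent random complex numbers of modulus one, with $\sum_j|1-\E z_j|\le d/C$. Then
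\[
P=\sum_{U\subseteq[n],\,|U|\le d}\ \prod_{j\in U}(z_j-1)\qquad\text{satisfies}\qquad\E\Bigl|\prod_jz_j-P\Bigr|^2\le4^{-d}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:copy}]
Let $d=\lceil7CK\rceil$, where we may assume $C\ge1$. Identify $[n]$ with distinct nonzero elements of $\F_Q$.

\emph{Updates.} The memory holds the $2d$ coefficients of a polynomial $h$ over $\F_Q$ of degree below $2d$, initially in uniform superposition. This takes $2d\log_2Q=O(K\log n)$ qubits. On an update $(j,v)$, we compute $h(j)$, apply the phase $e^{\ii v\theta_{h(j)}}$, and uncompute $h(j)$. The final state is \eqref{eq:sketch}, whatever the intermediate vectors were.

\emph{Truncation.} View states as functions, with the $L^2$ norm of the uniform measure. The uncompressed state $\Psi=\bigotimes_jg_{x_j}$ is the function $a\mapsto\prod_jz_j$ on $\F_Q^n$, where $z_j=e^{\ii x_j\theta_{a_j}}$. The sketch is the function obtained by substituting $a_j=h(j)$. By Lemma~\ref{lem:one}, $\sum_j|1-\E z_j|\le7K$. Lemma~\ref{lem:trunc} applies both to uniform $a$ and to $a_j=h(j)$ with uniform $h$. Write $P$ and $P'$ for the truncation as a function of $a$ and of $h$, respectively. Then
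\begin{equation}\label{eq:close}
\|\Psi-P\|\le2^{-d},\qquad\|\sk(x)-P'\|\le2^{-d}.
\end{equation}

\emph{Decompression.} Let $\chi(a)=(-1)^{\mathrm{Tr}(a)}$. Every term of $P$ depends on at most $d$ coordinates. Hence $P$ is a linear combination of characters $a\mapsto\chi(\sum_je_ja_j)$ for which $e\in\F_Q^n$ has at most $d$ nonzero entries. Substituting $a_j=h(j)$ turns such a character into the character of $h$ indexed by the syndrome
\[
\sigma(e)=\Bigl(\sum_je_jj^r\Bigr)_{0\le r<2d}.
\]
Any $2d$ columns of this Vandermonde system are independent, so these syndromes are distinct. Let $\mathcal W$ map the character $\sigma(e)$ to the character $e$, for all such $e$, and map all other characters to zero. Then $\mathcal W$ is a partial isometry and $\mathcal WP'=P$. By \eqref{eq:close} and Lemma~\ref{lem:one},
\[
\Bigl\|\mathcal W\,\sk(x)-\bigotimes_j\sum_u\psi(u-x_j)v_u\Bigr\|\le2\cdot2^{-d}+n2^{-B^2}\le e^{-K}/4 .
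\]
The decoder applies $\mathcal W$, and reports failure if the state is found in its kernel. It then measures each factor in a basis that extends $(v_u)$. On the product state above, this yields exactly $x+\xi$. So its output is within $e^{-K}/2$ of $x+\xi$ in variation distance. After a failure, or an outcome outside $(v_u)$, it outputs zeros.

\emph{Decoding in small space.} The decoder never holds all $n$ factors. It applies the Fourier transform over $\F_Q^{2d}$ and tests whether the register holds the syndrome of some $e$ with at most $d$ nonzero entries. Then it does the following for $j=1,\dots,n$.
\begin{enumerate}
\item Compute $e_j$ from the syndrome into a fresh register.
\item Subtract $e_j(1,j,\dots,j^{2d-1})$ from the syndrome.
\item Apply the inverse Fourier transform to the fresh register, measure it to obtain $y_j$, and discard it.
\end{enumerate}
The syndrome register ends at zero. Each measurement commutes with the later steps, so this implements the decoder above. The Berlekamp--Massey algorithm computes $e_j$ in polynomial time and $O(d\log Q)$ space. It can be run reversibly in polynomial time with a logarithmic space overhead \cite{Ben}. The phases and the changes of basis act on $O(\log n)$ qubits. They therefore have polynomial-size circuits whose total error is below $e^{-K}/2$.
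\end{proof}

\subsection{Estimating $F_p$}\label{sec:fp}

If $K^*=n$, we store $x$. Otherwise $L\le n$ and $\epsilon^{-2}\le n$. We increase $L$ by $\lceil\ln n\rceil$, which costs a logarithmic factor and pays for union bounds over polylogarithmically many events. It suffices to obtain error $O(\epsilon F_p)$ for sufficiently small $\epsilon$. We build an estimate $Z_F$ for each guess $F=1,2,4,\dots$, up to the first power of two above $nM^p$.

\emph{Levels.} For $\ell\ge0$, define thresholds and noise scales by
\[
\tau_\ell=\Bigl(\frac{\epsilon^2F}{2^\ell L}\Bigr)^{1/p},\qquad t_\ell=\frac\epsilon8\Bigl(\frac F{2^\ell L}\Bigr)^{1/p}\le\frac{\tau_\ell}8 .
\]
The last level is the first $\ell$ with $\tau_\ell\le1/2$. A $2L$-wise independent hash function defines nested sets $[n]=U_0\supseteq U_1\supseteq\cdots$ with $\Pr[j\in U_\ell]=2^{-\ell}$.

\emph{Sketches.} Let $R=\lceil\log_2(1/\epsilon)\rceil$. At level $\ell$ we run $R+1$ copies of Theorem~\ref{thm:copy} on the restriction of $x$ to $U_\ell$. They use scale $t_\ell$ and $K=C_1(n^{1-2/p}\epsilon^{-2}L^{2/p}+L)$, for a large constant $C_1$. Their outputs for coordinate $j$ are denoted $y^{(0)}_{j,\ell},\dots,y^{(R)}_{j,\ell}$.

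\emph{The estimator.} We decode all the sketches together, one coordinate at a time. For coordinate $j$, find the least $\ell$ with $j\in U_\ell$ and $|y^{(0)}_{j,\ell}|\ge\tau_\ell$. If there is none, put $Y_j=0$. Otherwise, omitting the subscripts $j,\ell$, put
\begin{equation}\label{eq:taylor}
X_j=|y^{(0)}|^p\sum_{r=0}^R\binom pr\prod_{k=1}^r\Bigl(\frac{y^{(k)}}{y^{(0)}}-1\Bigr),\qquad Y_j=2^\ell X_j .
\end{equation}
Let $Z_F=\sum_jY_j$. The output is $Z_F$ for the largest guess with $Z_F\ge F/4$, or zero if there is no such guess. There are $O(\log^3n)$ sketches, so the space is $\tO(K^*)$.

\subsection{Analysis}

We use Bernstein's inequality in the following form. It follows from Markov's inequality for the $2L$-th central moment, which is the same as under full independence.

\begin{fact}\label{fact:bern}
Let $Y_1,\dots,Y_n$ be $2L$-wise independent, with $|Y_j-\E Y_j|\le b$ and $\sum_j\mathrm{Var}\,Y_j\le\sigma^2$. With probability at least $1-e^{-L}$, we have $|\sum_j(Y_j-\E Y_j)|=O(\sigma\sqrt L+bL)$.
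\end{fact}

\begin{lemma}\label{lem:guess}
If $F\ge F_p$, then $|Z_F-F_p|=O(\epsilon F)$ except with probability $O(e^{-L}\log^2n)$.
\end{lemma}

\begin{proof}
By H\"older's inequality, the expected load at level $\ell$ is at most
\[
2^{-\ell}\|x\|_2^2/t_\ell^2\le n^{1-2/p}F^{2/p}/t_0^2=64\,n^{1-2/p}\epsilon^{-2}L^{2/p}.
\]
By Fact~\ref{fact:bern}, each load is at most $K$ except with probability $e^{-L}$. Within the stated failure probability, Theorem~\ref{thm:copy} lets us replace the outputs by $y^{(k)}_{j,\ell}=x_j+\xi^{(k)}_{j,\ell}$ for $j\in U_\ell$. The noise variables are independent of each other and of the hash function. We define these values for $j\notin U_\ell$ as well.

Let $\ell(j)$ be the least $\ell$ with $|y^{(0)}_{j,\ell}|\ge\tau_\ell$. It exists exactly when $x_j\ne0$. For such $j$, define $X_j$ by \eqref{eq:taylor} at level $\ell(j)$. Since the sets are nested,
\[
Y_j=2^{\ell(j)}X_j\,\mathbf 1[j\in U_{\ell(j)}].
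\]
Both $\ell(j)$ and $X_j$ depend only on the noise, so $\E Y_j=\E X_j$ and $\E|Y_j|=\E|X_j|$. The variables $Y_j$ are $2L$-wise independent, and $Y_j=0$ when $x_j=0$.

\emph{Bias.} Write $\ell=\ell(j)$. Each factor $y^{(k)}/y^{(0)}-1$ has absolute value at most $2t_\ell/|y^{(0)}|\le1/4$. Given all the values $y^{(0)}$, these factors are independent, with mean $\Delta=x_j/y^{(0)}-1$, and $|\Delta|\le1/8$. The coefficients $\binom pr$ are bounded by a constant depending on $p$. The binomial series for $(1+\Delta)^p$ therefore gives
\[
\E X_j=(1\pm O(\epsilon))|x_j|^p,\qquad\bigl|X_j-|x_j|^p\bigr|=O(|x_j|^{p-1}t_\ell)=O(|x_j|^p).
\]
In particular, $|\E Z_F-F_p|=O(\epsilon F)$.

\emph{Small coordinates.} Suppose $|x_j|\le\frac98\tau_0$. Then $|x_j|\le2\tau_{\ell(j)}$. Indeed, this is immediate if $\ell(j)=0$, and otherwise $j$ failed the test at the previous level. So $|Y_j|=O(\tau_0^p)$ and $\E Y_j^2=O(\tau_0^p|x_j|^p)$. Fact~\ref{fact:bern} applies to these coordinates with $b=O(\epsilon^2F/L)$ and $\sigma^2=O(\epsilon^2F^2/L)$. Their total deviation is $O(\epsilon F)$.

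\emph{Large coordinates.} Suppose $|x_j|>\frac98\tau_0$. Then $\ell(j)=0$ always, so $|Y_j-\E Y_j|=O(|x_j|^{p-1}t_0)$. For those with $|x_j|^p\le F/L$, Fact~\ref{fact:bern} applies with
\[
b=O(\epsilon F/L),\qquad\sigma^2=O\bigl(t_0^2(F/L)^{1-2/p}F\bigr)=O(\epsilon^2F^2/L),
\]
and their total deviation is $O(\epsilon F)$. At most $L$ coordinates remain. Here we use the boundedness of the noise in place of concentration. By H\"older's inequality, their total deviation is \emph{always} $O(t_0L^{1/p}F^{1-1/p})=O(\epsilon F)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
With probability at least $1-\delta$, every guess $F\ge F_p$ satisfies $|Z_F-F_p|\le O(\epsilon F)\le F/8$. If $F_p=0$, no guess passes the test $Z_F\ge F/4$, and the output is zero. Otherwise the least guess $F\ge F_p$ is below $2F_p$, and it passes. The selected guess therefore satisfies $F\ge F_p$ and $F/4\le F_p+F/8$. So $F\le8F_p$, and the error is $O(\epsilon F_p)$.
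\end{proof}

\subsection{Heavy Hitters and Symmetric Norms}

\begin{proof}[Proof of Theorem~\ref{thm:hh}]
If $\gamma^{-2}+L\ge n$, store $x$. Otherwise run Theorem~\ref{thm:copy} with $K=16\gamma^{-2}+L+1$, for every power of two $t$ between $\gamma/4$ and $nM$. In parallel, use the sketch of \cite{AMS} to find $N\in[\|x\|_2/2,\|x\|_2]$, with $\tO(L)$ bits and failure probability $\delta/2$. If $N=0$, output zero. Otherwise decode the sketch with $\gamma N/2<t\le\gamma N$. Its load is at most $16\gamma^{-2}$, and its noise is below $\gamma\|x\|_2$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:sym}]
Taking $s=k$ in \eqref{eq:Lambda} shows that $\Lambda(L)\ge\min\{L,n\}$. We may therefore assume that $L\le n$ and $1/n\le\epsilon\le1/4$. Increase $L$ by $O(\log n)$ to pay for union bounds; this multiplies $\Lambda(L)$ by $O(\log n)$. It suffices to estimate $\|x\|$ to within $O(\epsilon N)$ for each guess $N\ge\|x\|$. We can then select a guess as in Section~\ref{sec:fp}.

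Let $\lambda_r=(1+\epsilon)^r/2$ for $0\le r<J$, where $J=O(\epsilon^{-1}\log n)$ is chosen so that $\lambda_{J-1}\ge2M$. Put $\lambda_{-1}=0$. For integers $m_r\in\{0,\dots,n\}$, define the sorted vector
\[
V(m)=\sum_r(\lambda_r-\lambda_{r-1})\mathbf 1_{m_r}.
\]
The sum of its $k$ largest entries is $\sum_r(\lambda_r-\lambda_{r-1})\min\{k,m_r\}$. By Ky Fan's dominance theorem, for $\alpha\ge1$,
\begin{equation}\label{eq:kyfan}
m_r\le\alpha(m'_r+m''_r)\text{ for all }r\quad\Longrightarrow\quad\|V(m)\|\le\alpha\bigl(\|V(m')\|+\|V(m'')\|\bigr).
\end{equation}
Let $m_r^\pm=|\{j:|x_j|\ge(1\mp\epsilon)\lambda_r\}|$. Then $\|V(m^\pm)\|=(1\pm O(\epsilon))\|x\|$. Let $a_r\in\{0,\dots,n\}$ be the largest integer with $\lambda_r\phi(a_r)\le\epsilon N/J$, where $\phi(0)=0$. Then $\|V(a)\|\le\epsilon N$. By \eqref{eq:kyfan}, we can output $\|V(\hat m)\|$ for any counts satisfying
\begin{equation}\label{eq:counts}
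(1-\epsilon)m_r^--a_r\le\hat m_r\le(1+\epsilon)m_r^++a_r .
\end{equation}

If $a_r=n$, take $\hat m_r=0$. Otherwise put $s=a_r+1$, and let $q$ be the least power of two that is at least $\min\{1,C_2L/(\epsilon^2s)\}$, for a large constant $C_2$. Sample coordinates at rate $q$, with $2L$-wise independence, and sketch the sample at scale $\epsilon\lambda_r$. Let $\hat m_r$ be $1/q$ times the number of sampled coordinates with $|y_j|\ge\lambda_r$, rounded down and capped at $n$.

As before, define the noise for unsampled coordinates too. The number of all $j$ with $|x_j+\xi_j|\ge\lambda_r$ always lies between $m_r^-$ and $m_r^+$. This proves \eqref{eq:counts} when $q=1$. When $q<1$, we have $s>C_2L/\epsilon^2$, and \eqref{eq:counts} follows from Fact~\ref{fact:bern} after conditioning on the noise.

It remains to bound the load. The $k$-th largest entry of $|x|$ is at most $N/\phi(k)$, and $N/\lambda_r<J\phi(s)/\epsilon$. So the expected load is at most
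\[
q\Bigl(s+\frac{J^2}{\epsilon^4}\sum_{k>s}\frac{\phi(s)^2}{\phi(k)^2}\Bigr)=O\Bigl(\frac{J^2}{\epsilon^6}\,\Lambda(L)\sum_{k\le n}\frac1k\Bigr).
\]
By Fact~\ref{fact:bern}, a value $K=\Lambda(L)\cdot\poly(\epsilon^{-1}\log n)$ with $K\ge L$ suffices for each sketch.
\end{proof}

\appendix

\section{Proofs for our Algorithm}\label{app:algo}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
A direct computation gives $\frac23t^3\le c^{-2}\le4t^3$. For real $\theta$,
\[
\hat\psi(\theta):=\sum_u\psi(u)e^{\ii u\theta}=c\Bigl(\Bigl|\sum_{k=0}^{t-1}e^{\ii k\theta}\Bigr|^2+1\Bigr)\ge c .
\]
The function $\Theta(\theta)=\int_0^\theta\hat\psi^2$ is entire and increasing on the real line. By Parseval's identity, $\Theta(\theta+2\pi)=\Theta(\theta)+2\pi$. Let $\vartheta$ be its inverse. Number the elements of $\F_Q$ by $0,\dots,Q-1$, and put
\[
\theta_a=\vartheta(2\pi a/Q),\qquad\tilde v_u=Q^{-1/2}\bigl(e^{\ii u\theta_a}/\hat\psi(\theta_a)\bigr)_a .
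\]
Then $g_z=\sum_u\psi(u-z)\tilde v_u$ holds exactly, and only indices $|u|\le2B$ occur. We show that the $\tilde v_u$ are almost orthonormal.

Since $\vartheta'=\hat\psi(\vartheta)^{-2}$, the inner product $\langle\tilde v_u,\tilde v_{u'}\rangle$ is the average, over the points $s=2\pi a/Q$, of the periodic function
\[
G(s)=e^{\ii(u'-u)\vartheta(s)}\vartheta'(s).
\]
The mean of $G$ over a period is $\mathbf 1[u=u']$.

The derivative of $\hat\psi^2$ is $O(t^2)$ on the strip $|\Im\theta|\le1/t$. So there is $r=B^{-O(1)}$, with $r\le1/B$, such that $\Re\Theta'\ge c^2/2$ on the strip $|\Im\theta|\le r$. Integrating along segments shows that $\Theta$ is injective on this strip. It also shows that both boundary lines are mapped into $|\Im s|\ge w$, where $w=c^2r/2$. Since $\Theta(\theta)-\theta$ is bounded on the strip, the image contains the whole strip $|\Im s|<w$. Hence $G$ is analytic there, and $|G|\le2e^{4Br}/c^2=B^{O(1)}$.

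It follows that the Fourier coefficients of $G$ satisfy $|\hat G(k)|\le B^{O(1)}e^{-w|k|}$. The average of $G$ over the $Q$ points equals $\sum_{k\in\mathbb Z}\hat G(kQ)$. For a sufficiently large $Q=B^{O(1)}$, it differs from $\hat G(0)$ by at most $2^{-B^2}/(4B+1)$. The matrix $\tilde V$ with columns $\tilde v_u$ thus satisfies $\|\tilde V^*\tilde V-I\|\le2^{-B^2}$ in operator norm. Let the $v_u$ be the columns of $V=\tilde V(\tilde V^*\tilde V)^{-1/2}$. They are orthonormal, and $\|V-\tilde V\|\le2^{-B^2}$. This proves the first inequality.

By that inequality, $\langle g_0,g_z\rangle$ is within $2^{1-B^2}$ of $A(z)=\sum_u\psi(u)\psi(u-z)\in[0,1]$. The triangle inequality gives
\[
1-A(z)=\tfrac12\|\psi-\psi(\cdot-z)\|^2\le\tfrac{z^2}2\|\psi-\psi(\cdot-1)\|^2=\tfrac{z^2}2c^2(2t+6)\le6z^2/t^2 .
\]
This proves the second inequality. The angles are found by bisection, since $\Theta'\ge c^2$, and $V$ is found by standard linear algebra.
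\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trunc}]
Put $u_j=z_j-1$, $V=|\sum_ju_j|$, and
\[
f(w)=\prod_j(1+wu_j)=\sum_rE_rw^r .
\]
Then $\prod_jz_j=f(1)$ and $P=\sum_{r\le d}E_r$. Since $|z_j|=1$, we have $|u_j|^2=-2\Re u_j$. Multiplying the inequalities $|1+wu_j|^2\le\exp(2\Re(wu_j)+|w|^2|u_j|^2)$ gives
\[
|f(w)|\le e^{(|w|+|w|^2)V}.
\]

If $V\le d/100$, Cauchy's estimate on $|w|=4$ gives $|E_r|\le e^{d/5}4^{-r}$. Summing over $r>d$ yields $|f(1)-P|\le3^{-d}$. If $V>d/100$, use the circle $|w|=d/(100V)<1$ instead. This gives $|E_r|\le e^{d/50}(100V/d)^d$ for $r\le d$. Since $|f(1)|=1$,
\[
|f(1)-P|\le(d+2)e^{d/50}(100V/d)^d\le(400V/d)^d .
\]
In both cases, therefore,
\begin{equation}\label{eq:pointwise}
|f(1)-P|^2\le9^{-d}+(400V/d)^{2d}.
\end{equation}

Every term in the expansion of $V^{2d}=(\sum_ju_j)^d(\sum_j\bar u_j)^d$ involves at most $2d$ indices. To bound its expectation, we may thus assume full independence. Let $\lambda=3200$. For $\omega\in\{\pm1,\pm\ii\}$, the variable $Y=2\lambda\Re(\omega u_j)$ is bounded by a constant. Its mean and second moment are $O(|\E u_j|)$, because $\E|u_j|^2\le2|\E u_j|$. Hence $\E e^Y\le e^{C'|\E u_j|}$ for an absolute constant $C'$. Since $V\le2\max_\omega\Re(\omega\sum_ju_j)$, for sufficiently large $C$ we obtain
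\[
\E e^{\lambda V}\le4e^{C'd/C}\le e^d .
\]
Finally, $V^{2d}\le(2d/(e\lambda))^{2d}e^{\lambda V}$, so $\E(400V/d)^{2d}\le16^{-d}$. The lemma now follows from \eqref{eq:pointwise}.
\end{proof}

\section{The Classical Lower Bound}\label{app:classical}

We use a variant of Shamir's hide-and-seek argument \cite{Sha}. It records the memory at many different times, which is not possible for quantum memory.

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
By constant repetition, we may assume that $\delta$ is below any fixed constant. The algorithm has $S$ bits and reads $T$ blocks $G^1,\dots,G^T\in\{0,1\}^n$. Under $\mathcal P$, all entries are independent and equal to one with probability $q$. Under $\mathcal P_i$, each entry $G^j_i$ is in addition overwritten by one, independently, with probability $1/2$. Let $\Pi$ consist of the public coins and the memory states after each block.

\emph{A divergence bound.} Condition on the part of $\Pi$ before block $j$. Let $\mu$ be the law under $\mathcal P$ of the next state $\Msg_j$, and let $\mu_1$ be that law given $G^j_i=1$. Under $\mathcal P_i$ the law is $(\mu+\mu_1)/2$. For $u\ge0$,
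\[
\frac{u-1}2-\ln\frac{1+u}2\le u\ln u-u+1,
\]
as one sees by comparing second derivatives and the values and slopes at $u=1$. Averaging this with $u=d\mu_1/d\mu$ gives
\[
D\bigl(\mu\,\|\,(\mu+\mu_1)/2\bigr)\le D(\mu_1\|\mu)\le I(G^j_i;\Msg_j)/q .
\]
The information terms sum to at most $S$ over $i$. By the chain rule, for some $i$ the divergence of $\Pi$ from $\mathcal P$ to $\mathcal P_i$ is at most $TS/(qn)$. Fix this $i$.

Below we give a test on $\Pi$ that accepts with probability at least $3/4$ under $\mathcal P$, and at most $\delta+2e^{-\Omega(T)}$ under $\mathcal P_i$. When $T$ exceeds a sufficiently large constant, data processing then yields
\begin{equation}\label{eq:classical}
S=\Omega\bigl(qn\min\{L,T\}/T\bigr).
\end{equation}

\emph{Frequency moments.} Let $\kappa=\lceil C_3\max\{1,\epsilon n^{1/p}\}\rceil$ for a large constant $C_3$. With deletions, take $q=1/2$, $T=\kappa^2$, $\sigma=\kappa$ and $x=\sum_j(2G^j-\mathbf 1_n)$. Without deletions, take $q=1/T$, $T=\kappa$, $\sigma=1$ and $x=\sum_jG^j$. In both cases $T=\kappa\sigma$. Under $\mathcal P$, each coordinate has $2p$-th absolute moment $O(\sigma^{2p})$. Under $\mathcal P_i$, we have $x_i\ge T/4$ except with probability $e^{-\Omega(T)}$.

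Append an update that adds $H=\lceil\sigma n^{1/p}\rceil$ to coordinate $i$. Put $\Gamma=H^{p-1}T/8$ and $Y=\sum_{a\ne i}|x_a|^p$. The law of $Y$ is the same in both cases, and $\E Y=O(H^p)$. Under $\mathcal P$, Chebyshev's inequality shows that with probability $0.9$,
\[
F_p\le U:=\E Y+\Gamma/4+(H+O(\sigma))^p .
\]
The lower tail bound for sums of independent nonnegative variables gives
\[
\Pr[Y<\E Y-\Gamma/4]\le\exp\bigl(-\Omega(\Gamma^2/(n\sigma^{2p}))\bigr)\le e^{-\Omega(T)}.
\]
Also $(H+T/4)^p-(H+O(\sigma))^p\ge\Gamma$. So under $\mathcal P_i$ we have $F_p\ge U+\Gamma/2$, except with probability $2e^{-\Omega(T)}$. Since $\Gamma\ge C_3\epsilon H^p/16$, comparing the estimate with $(1+\epsilon)U$ is the required test.

With deletions, \eqref{eq:classical} reads $S=\Omega(\min\{n,nL/\kappa^2\})$. Without deletions, it reads $S=\Omega(nL/\kappa^2)$ when $L\le\epsilon n^{1/p}$. These are the claimed bounds.

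\emph{Heavy hitters.} Use the instance with deletions and $T=\lceil\max\{C_3,3600\gamma^2n\}\rceil\le n$. For $a\ne i$ we have $\E e^{x_a^2/(4T)}\le\sqrt2$. Hence, in both cases, $\|x\|_2^2\le8nT+T^2\le9nT$ except with probability $e^{-n}$. The permitted error is then at most $T/20$. Under $\mathcal P$, $|x_i|\le T/20$ with probability $0.9$. So accepting when $\hat x_i\le T/8$ is the required test, and \eqref{eq:classical} gives $S=\Omega(\min\{n,\gamma^{-2}L\})$.
\end{proof}

\end{document}
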